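\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[A short proof of wellposedness]{A short proof of wellposedness for a wave equation with quasilinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35L05, 35L20; Secondary: 35Q61, 45D05}
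\keywords{Wave equation, nonlinear boundary condition, discontinuous coefficients, wellposedness}

\begin{abstract}
Ohrem, Reichel and Schnaubelt proved that the equation $V(x)u_{tt}=u_{xx}$ on the half-line with the boundary condition $u_x=(f(u_t))_t$ is globally wellposed in $C^1$, provided $V$ is piecewise $C^1$ and $f$ is an increasing homeomorphism. We give a short proof of their theorem. One Stieltjes integral equation solves the linear problem across all jumps of $V$. The boundary condition, integrated once in time, then becomes a scalar equation to which the contraction principle applies, although $f$ and $f^{-1}$ are only continuous. This yields existence, uniqueness and continuous dependence together, on time intervals of any length.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note is concerned with the initial value problem
\begin{equation}\label{eq:IP}
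\begin{cases}
V(x)u_{tt}(x,t)-u_{xx}(x,t)=0, & x\ge0,\ t\ge0,\\
u_x(0,t)=(f(u_t(0,t)))_t, & t\ge0,\\
u(x,0)=u_0(x),\quad u_t(x,0)=u_1(x), & x\ge0,
\end{cases}
\end{equation}
in which a linear wave equation with a possibly discontinuous coefficient is coupled to a quasilinear law at the endpoint. Ohrem, Reichel and Schnaubelt \cite{ORS} established its global wellposedness for every increasing homeomorphism $f$. Our purpose is to give a simpler proof.

\medskip

Problem \eqref{eq:IP} describes polarized traveling waves for Maxwell's equations when a Kerr-type nonlinearity is concentrated on a plane, see \cite[Section~1]{ORS}. Time-periodic, spatially localized solutions for cubic $f$ were found in \cite{KR}. The case $f(s)=s^3$ already shows the difficulty: the boundary condition degenerates wherever $u_t$ vanishes, and $f^{-1}$ is not Lipschitz there.

The only earlier proof known to us is that of \cite{ORS}. It solves the problem on three kinds of small triangles, which are then glued together, and rests on a delicate pointwise estimate for a Dirichlet problem. At the boundary, existence comes from Schauder's theorem under a growth condition on $f$, which is later removed by proving conservation of energy. Uniqueness and continuous dependence each require a further argument.

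We replace these steps by two observations. First, if the derivative of $\sqrt V$ is regarded as a measure, then the smooth variation of $V$, its jumps and the endpoint all enter one linear integral equation. Solving it reduces \eqref{eq:IP} to an equation
\[
f(\beta')+\Lambda\beta=H
\]
for $\beta=u(0,\cdot)-u_0(0)$, where the linear operator $\Lambda$ is close to a positive constant $\sigma$. Second, the solution of $f(\beta')+\sigma\beta=H$ is a Lipschitz function of $H$ in the supremum norm, with constant $1/\sigma$ for every $f$. So Banach's fixed-point theorem applies, and the regularity of $\beta$ can be read off from the equation afterwards.

Several ingredients are not new. From \cite{ORS} we take the change of variables, the plan of solving for the boundary trace, and the insight that $-\sigma u_t$ is the leading part of $u_x$ at the boundary and has a favorable sign for increasing $f$. Reducing a string with an attached oscillator to a damped ordinary differential equation goes back to Lamb \cite{Lamb}, and to Komech \cite{Komech} in the nonlinear case. Integration along characteristics in an inhomogeneous medium is classical, see \cite{GKL} and its references. Exponentially weighted norms are due to Bielecki \cite{Bielecki} and also appear in \cite{ORS}. The comparison argument in Lemma~\ref{lem:boundary} is the usual one for differential equations with decreasing right-hand side. No result of \cite{ORS} is used in our proofs.

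\medskip

As in \cite{ORS}, we call $V$ piecewise $C^1$ if $[0,\infty)$ splits into a locally finite family of intervals, on each of which $V$ is $C^1$ with one-sided limits of $V$ and $V'$ at the endpoints. We write $D$ for the set of discontinuities of $V$ and $V'$, and $c\coloneqq V^{-1/2}$. The hypotheses of \cite{ORS} are:
\begin{align}
&u_0\in C^1([0,\infty)),\quad u_1\in C([0,\infty)), \tag{A0}\label{A0}\\
&V\text{ is piecewise }C^1,\quad V,V'\in L^\infty,\quad \inf V>0, \tag{A1}\label{A1}\\
&\text{the discontinuities of $V$ and the point $0$ are uniformly separated}, \tag{A2}\label{A2}\\
&f\colon\R\to\R\text{ is an increasing homeomorphism}. \tag{A3}\label{A3}
\end{align}
We prove the following result, which is \cite[Theorem~1.1]{ORS}.

\begin{theorem}\label{thm:main}
Under \eqref{A0}--\eqref{A3}, problem \eqref{eq:IP} has a $C^1$-solution $u$ on $[0,\infty)^2$. Every $C^1$-solution on an admissible domain is a restriction of $u$. On each time interval $[0,T]$ the solution depends continuously on the data.
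\end{theorem}

The last assertion is made precise in Proposition~\ref{prop:wp}. The terms in the first two have the same meaning as in \cite{ORS}, which we now recall.

\begin{definition}[admissible domain]
A set $\Omega=\{(x,t)\in[0,\infty)^2: t\le h(x)\}$ is \emph{admissible} if $h\equiv\infty$, or if $h$ is Lipschitz and $\abs{h'}\le\sqrt V$ almost everywhere. We put $\Omega^\circ\coloneqq\{(x,t)\in\Omega:t<h(x)\}$.
\end{definition}

\begin{definition}[solution]
A \emph{$C^1$-solution} on an admissible domain $\Omega$ is a function $u\in C^1(\Omega)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(\partial_t-c\partial_x)(u_t+cu_x)=-cc_xu_x$ at all $(x,t)\in\Omega$ with $x\notin D$,
\item $(f(u_t(0,t)))_t=u_x(0,t)$ for $(0,t)\in\Omega^\circ$,
\item $u(x,0)=u_0(x)$ for $(x,0)\in\Omega$, and $u_t(x,0)=u_1(x)$ for $(x,0)\in\Omega^\circ$.
\end{enumerate}
\end{definition}

In (i), $\partial_t-c\partial_x$ is the derivative along the characteristic curves, taken one-sided at their endpoints, cf.\ \cite[Section~2]{ORS}.

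\begin{remark}
Our proof uses neither \eqref{A2} nor the conditions $V,V'\in L^\infty$, so Theorem~\ref{thm:main} holds without them. The direction of monotonicity in \eqref{A3} is essential, since uniqueness fails for $f(s)=-s^3$, see \cite[Section~1]{ORS}.
\end{remark}

In Section~\ref{sec:change} we normalize the wave speed and turn the linear Neumann problem into an integral equation. Section~\ref{sec:linear} solves this equation and introduces $\Lambda$. Existence and uniqueness for \eqref{eq:IP} are proved in Section~\ref{sec:proof}, and continuous dependence in Section~\ref{sec:wp}.

\section{A change of variables}\label{sec:change}

The travel time $z=\int_0^x\sqrt{V(s)}\der s$ maps $[0,\infty)$ homeomorphically onto itself. We use it as the space variable and keep the names $u,u_0,u_1,h,D$. Let $n$ and $w_0$ denote $\sqrt V$ and $\partial_xu_0$ as functions of $z$, and let $n'\coloneqq\partial_zn$. Then $\partial_x=n\partial_z$, the function $h$ is $1$-Lipschitz, and (i) reads
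\begin{equation}\label{eq:wave}
(\partial_t-\partial_z)(u_t+u_z)=\frac{n'}{n}u_z\qquad(z\notin D).
\end{equation}
The class $C^1$ always refers to the variables $(x,t)$, so that $u$, $u_t$ and $u_x=nu_z$ are continuous. In this section and the next we work on a fixed backward cone
\[
\Delta=\Delta(z_0,t_0)\coloneqq\{(z,t)\in[0,\infty)^2: t+\abs{z-z_0}\le t_0\},\qquad z_0\ge0,\ t_0>0.
\]
It is a compact admissible domain. We first pass to a first-order system.

\begin{lemma}\label{lem:system}
Let $v,w\in C(\Delta)$ with $w(\cdot,0)=w_0$, and set $u(z,t)\coloneqq u_0(z)+\int_0^tv(z,s)\der s$. Then $u$ belongs to $C^1(\Delta)$ and satisfies $u_x=w$ and \textup{(i)} if and only if
\begin{equation}\label{eq:system}
(\partial_t\mp\partial_z)(nv\pm w)=\mp n'v\qquad(z\notin D)
\end{equation}
holds for both choices of sign.
\end{lemma}

\begin{proof}
By the product rule, \eqref{eq:system} is equivalent to
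\[
(\partial_t\mp\partial_z)(v\pm w/n)=n'w/n^2.
\]
The lines $z\in D$ cut the interior of $\Delta$ into finitely many convex open sets $O$. For continuous $F,G$ on $O$, an equation $(\partial_t\mp\partial_z)F=G$ holds pointwise if and only if it holds in distributions, cf.\ \cite[Theorem~3.1.7]{Hormander}. In our case its integrated form extends to $\overline O$ by continuity. So we may argue with distributions on each $O$.

The upper equation is \eqref{eq:wave} when $w=u_x$. The difference of the two equations is equivalent to $\partial_t(w/n)=\partial_zv$, which is true when $w=u_x$. Conversely, this identity and the Poincar\'e lemma show that $(w/n,v)$ is the $(z,t)$-gradient of a continuously differentiable function on $\overline O$. As $w(\cdot,0)=w_0$ and $u_t=v$, that function differs from $u$ by a constant. Hence $u_x=w$ on each $\overline O$, and therefore on $\Delta$.
\end{proof}

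To integrate \eqref{eq:system}, we fix $\ell>z_0+t_0$ and redefine $n$ as zero outside $[0,\ell]$. Its distributional derivative $\mathrm dn$ is then a finite signed measure on $[0,\ell]$, with density $n'$ and an atom at each jump. In particular,
\[
n(z\pm)=\mp\int_{\pm(y-z)>0}\mathrm dn(y),\qquad n(0-)=0,\qquad \sigma\coloneqq n(0+)>0.
\]
Writing $r_+=\max\{r,0\}$, we put $T\coloneqq(t_0-z_0)_+$ and
\[
X\coloneqq\{\phi\in C(\Delta):\phi(\cdot,0)=0\},\qquad Y\coloneqq\{q\in C([0,T]):q(0)=0\}.
\]
Elements of $X$ and $Y$ are taken to be zero at all negative times. Define $E\colon Y\to X$ by $Eq(z,t)\coloneqq q(t-z)$, and for $\phi\in X$ let
\begin{equation}\label{eq:L}
\begin{aligned}
L_\pm\phi(z,t)&\coloneqq\mp\int_{\pm(y-z)>0}\bigl[\phi(z,t)-\phi(y,t-\abs{y-z})\bigr]\der n(y)\\
&=n(z\pm)\phi(z,t)\pm\int_{\pm(y-z)>0}\phi(y,t-\abs{y-z})\der n(y).
\end{aligned}
\end{equation}
The points $(y,t-\abs{y-z})$ with $y\ge0$ lie in $\Delta$ or at negative times, so this makes sense. The square bracket vanishes at $z=y$. Thus, for each fixed $y$, it remains continuous in $(z,t)$ after multiplication by the indicator function of $\{\pm(y-z)>0\}$. By dominated convergence, $L_\pm$ are bounded operators on $X$. For the same reason the functions
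\[
p(z)\coloneqq\int_{y<z}[u_1(z)-u_1(y)]\der n(y),\qquad
g_\pm(z,t)\coloneqq(p\pm w_0)\bigl((z\pm t)_+\bigr)-p(z)
\]
are continuous. Since $g_\pm(\cdot,0)=\pm w_0$, we have $g\coloneqq g_++g_-\in X$.

Given $q\in Y$, the \emph{Neumann problem} asks for $u\in C^1(\Delta)$ with (i), (iii) and
\[
u_x(0,t)=w_0(0)-q(t)\qquad\text{whenever }(0,t)\in\Delta.
\]

\begin{lemma}\label{lem:integral}
The formulas $\phi=u_t-u_1$, $w=u_x$ give a bijection between the solutions $u$ of the Neumann problem and the solutions $(\phi,w)\in X\times C(\Delta)$ of
\begin{equation}\label{eq:integral}
L_+\phi+w=g_+,\qquad L_-\phi-w=g_-+Eq.
\end{equation}
\end{lemma}

\begin{proof}
Evaluating the first equation at $t=0$ and the second at $z=0$ gives $w(\cdot,0)=w_0$ and $w(0,\cdot)=w_0(0)-q$. So both problems include these two conditions. Assuming them, by Lemma~\ref{lem:system} we have to show that \eqref{eq:integral} is equivalent to \eqref{eq:system} with $v=u_1+\phi$.

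Since $v$ and $w$ are continuous, each jump of $nv\pm w$ equals $v$ times the jump of $n$. Hence \eqref{eq:system} says that $\mathrm d(nv\pm w)=v\der n$ along the lines $z\pm t=\text{const}$, parametrized by the space variable. We integrate from $(z,t)$ back to the boundary of the quadrant. With $a=(z-t)_+$ and $b=z+t$ this gives
\begin{align*}
n(z+)v(z,t)+w(z,t)+\int_{(z,b]}v(y,t-\abs{y-z})\der n(y)&=n(b+)u_1(b)+w_0(b),\\
n(z-)v(z,t)-w(z,t)-\int_{[a,z)}v(y,t-\abs{y-z})\der n(y)&=n(a-)u_1(a)-w_0(a)+q(t-z).
\end{align*}
For $t>z$ the second line ends at $(0,t-z)$, where we have used $n(0-)=0$ and the boundary values of $w$. Differentiating these identities along the same lines returns \eqref{eq:system}. Now insert $v=u_1+\phi$ and note that
\[
p(z)=n(z+)u_1(z)-\int_{[0,z]}u_1\der n=n(z-)u_1(z)-\int_{[0,z)}u_1\der n.
\]
The terms containing $u_1$, collected on the right, add up to $p(b)-p(z)$ and $p(a)-p(z)$, respectively. As $\phi$ vanishes at negative times, the two identities are exactly \eqref{eq:integral}.
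\end{proof}

\section{Auxiliary results on the linear part}\label{sec:linear}

Adding the equations in \eqref{eq:integral} eliminates $w$ and leaves $L\phi=g+Eq$, where $L\coloneqq L_++L_-$. To solve this equation we equip $X$, $Y$ and $C([0,T])$ with the norms
\[
\norm{\phi}\coloneqq\max\ee^{-\mu t}\abs{\phi},\qquad\mu>0,
\]
which are equivalent to the supremum norms.

\begin{lemma}\label{lem:L}
The operator $L$ is invertible on $X$. There is a constant $C$ such that $\norm{L^{-1}}\le C$ for all sufficiently large $\mu$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$ let $L^s$ be defined like $L$, with $n_s\coloneqq sn+(1-s)\mathbf 1_{[0,\ell]}$ in place of $n$. Then $L^s=sL+(1-s)L^0$. Moreover, $\abs{\mathrm dn_s}\le\nu\coloneqq\abs{\mathrm dn}+\delta_0+\delta_\ell$, and $n_s\ge\gamma\coloneqq\min\{1,\inf\sqrt V\}$ on $[0,\ell]$.

For $\phi\in X$ put $\phi^*(z)\coloneqq\sup_t\ee^{-\mu t}\abs{\phi(z,t)}$, which is zero outside the base of $\Delta$. The second line of \eqref{eq:L} yields
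\begin{equation}\label{eq:apriori}
\gamma\phi^*(z)\le\norm{L^s\phi}+\int_{y\ne z}\ee^{-\mu\abs{y-z}}\phi^*(y)\der\nu(y).
\end{equation}
Integrating in $z$ with respect to $\nu$, we find
\[
\gamma\int\phi^*\der\nu\le\nu(\R)\norm{L^s\phi}+\varepsilon(\mu)\norm\phi,
\qquad
\varepsilon(\mu)\coloneqq\iint_{y\ne z}\ee^{-\mu\abs{y-z}}\der\nu(y)\der\nu(z).
\]
On the other hand, \eqref{eq:apriori} implies $\gamma\norm\phi\le\norm{L^s\phi}+\int\phi^*\der\nu$. Hence
\[
\gamma^2\norm\phi\le(\gamma+\nu(\R))\norm{L^s\phi}+\varepsilon(\mu)\norm\phi.
\]
Because the diagonal is excluded, $\varepsilon(\mu)\to0$ as $\mu\to\infty$ by dominated convergence, however large the atoms of $\nu$ are. Once $\varepsilon(\mu)\le\gamma^2/2$, we obtain $\norm\phi\le C\norm{L^s\phi}$ with $C$ independent of $s$ and $\mu$.

By the method of continuity \cite[Theorem~5.2]{GT}, this uniform estimate for the bounded operators $sL+(1-s)L^0$ implies that $L$ is onto if $L^0$ is. But $L^0\phi(z,t)=2\phi(z,t)-\phi(0,t-z)$, so that $L^0\phi=\psi$ is solved by $\phi(z,t)=\frac12(\psi(z,t)+\psi(0,t-z))$.
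\end{proof}

By Lemmas~\ref{lem:integral} and~\ref{lem:L}, the Neumann problem has exactly one solution $u=\Phi(q)$ for each $q\in Y$. It is determined by $u(\cdot,0)=u_0$ and
\begin{equation}\label{eq:Phi}
u_t=u_1+L^{-1}(g+Eq),\qquad u_x=g_+-L_+L^{-1}(g+Eq).
\end{equation}

Now let $\Delta=\Delta_T\coloneqq\Delta(0,T)$ with $T>0$. According to \eqref{eq:Phi}, the velocity at the boundary is
\begin{equation}\label{eq:trace}
\Phi(q)_t(0,\cdot)=\alpha+Nq,\qquad\text{where}\quad
\alpha\coloneqq\Phi(0)_t(0,\cdot),\quad Nq\coloneqq(L^{-1}Eq)(0,\cdot).
\end{equation}
Note that $\alpha(0)=u_1(0)$, and that the operator $N\colon Y\to Y$ depends only on $V$ and $T$. We write $J$ for integration in time from $0$ to $t$.

\begin{lemma}\label{lem:Lambda}
The operator $N$ is invertible on $Y$. Its inverse $\Lambda$ commutes with $J$, and $\norm{\Lambda-\sigma}\le\sigma/2$ for all sufficiently large $\mu$.
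\end{lemma}

\begin{proof}
Let $q\in Y$ and $\phi=L^{-1}Eq$, so that $\norm\phi\le C\norm{Eq}\le C\norm q$. At $z=0$ the equation $L\phi=Eq$ reads
\[
\sigma Nq(t)+\int_{y>0}\phi(y,t-y)\der n(y)=q(t).
\]
Therefore $\norm{\sigma N-1}\le C\int_{y>0}\ee^{-\mu y}\,\abs{\mathrm dn}(y)$, which is at most $1/3$ for large $\mu$. The Neumann series shows that $\sigma N$ is invertible and $\norm{(\sigma N)^{-1}-1}\le1/2$, which is the claimed bound.

On functions vanishing for $t\le0$, the operator $J$ commutes with time delays. So it commutes with $E$ and, by Fubini's theorem, with $L$. Hence it commutes with $L^{-1}$, $N$ and $\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Here we prove the existence and uniqueness assertions. Given $T>0$, we fix $\mu$ as in Lemma~\ref{lem:Lambda}. The next lemma contains the whole nonlinear analysis.

\begin{lemma}\label{lem:boundary}
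For every $H\in C([0,T])$ there is exactly one $\beta\in C^1([0,T])$ with
\begin{equation}\label{eq:boundary}
f(\beta')+\Lambda\beta=H,\qquad\beta(0)=0.
\end{equation}
The map $H\mapsto\beta$ is continuous from $C([0,T])$ to $C^1([0,T])$.
\end{lemma}

\begin{proof}
We begin with the ordinary differential equation
\begin{equation}\label{eq:ode}
f(\beta')+\sigma\beta=H,\qquad\beta(0)=0.
\end{equation}
Let $\beta,\tilde\beta$ solve it on $[0,t]$ with right-hand sides $H,\tilde H$. If $\beta-\tilde\beta$ attains a positive maximum over $[0,t]$ at $s$, then $s>0$ and so $\beta'(s)\ge\tilde\beta'(s)$. Since $f$ is increasing, it follows that $\sigma(\beta-\tilde\beta)(s)\le(H-\tilde H)(s)$. Together with the same argument for $\tilde\beta-\beta$, this proves
\begin{equation}\label{eq:comparison}
\sigma\abs{\beta(t)-\tilde\beta(t)}\le\max_{[0,t]}\abs{H-\tilde H}\le\ee^{\mu t}\norm{H-\tilde H}.
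\end{equation}
Peano's theorem, applied to $\beta'=f^{-1}(H-\sigma\beta)$, provides a local solution of \eqref{eq:ode}. Taking $\tilde\beta=0$ and $\tilde H=f(0)$ in \eqref{eq:comparison} gives an a priori bound, so the solution extends to $[0,T]$. By \eqref{eq:comparison} it is unique, and the solution map $S\colon C([0,T])\to Y$ has Lipschitz constant $1/\sigma$. All values of $S$ are $C^1$ functions.

Thus the solutions of \eqref{eq:boundary} are precisely the fixed points in $Y$ of
\[
\beta\mapsto S\bigl(H+(\sigma-\Lambda)\beta\bigr).
\]
By Lemma~\ref{lem:Lambda} this map is a contraction with constant $1/2$. It has a unique fixed point, and the fixed points for $H$ and $\tilde H$ satisfy $\norm{\beta-\tilde\beta}\le\frac2\sigma\norm{H-\tilde H}$. Finally, $\beta'=f^{-1}(H-\Lambda\beta)$ also depends continuously on $H$, because $f^{-1}$ is uniformly continuous on bounded sets.
\end{proof}

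\begin{proof}[Proof of existence and uniqueness in Theorem~\ref{thm:main}]
\mbox{}

\textbf{Step 1: The problem on $\Delta_T$.}
Every $C^1$-solution $u$ on $\Delta_T$ equals $\Phi(q)$ with $q=w_0(0)-u_x(0,\cdot)\in Y$. So we must show that $\Phi(q)$ satisfies (ii) for exactly one $q\in Y$. By \eqref{eq:trace}, condition (ii) is equivalent to its integrated form
\begin{equation}\label{eq:bc}
f(\alpha+Nq)=f(u_1(0))+tw_0(0)-Jq\qquad\text{on }[0,T].
\end{equation}
The substitution $\beta=J(\alpha+Nq)$ maps $Y$ bijectively onto the set of $\beta\in C^1([0,T])$ with $\beta(0)=0$ and $\beta'(0)=u_1(0)$. Its inverse is $q=\Lambda(\beta'-\alpha)$. Since $\Lambda$ commutes with $J$, we have $Jq=\Lambda\beta-\Lambda J\alpha$. Hence \eqref{eq:bc} turns into \eqref{eq:boundary} with
\begin{equation}\label{eq:H}
H(t)\coloneqq f(u_1(0))+tw_0(0)+(\Lambda J\alpha)(t).
\end{equation}
By Lemma~\ref{lem:boundary} this equation has exactly one solution $\beta$. It satisfies $f(\beta'(0))=H(0)=f(u_1(0))$, so that $\beta'(0)=u_1(0)$ holds automatically. Therefore \eqref{eq:IP} has exactly one $C^1$-solution on $\Delta_T$, namely
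\begin{equation}\label{eq:solution}
u=\Phi\bigl(\Lambda(\beta'-\alpha)\bigr).
\end{equation}
By uniqueness, the solutions for different $T$ extend one another. They define a $C^1$-solution $u$ on $[0,\infty)^2$.

\medskip

\textbf{Step 2: Uniqueness on admissible domains.}
Let $\tilde u$ be a $C^1$-solution on an admissible domain $\Omega$, and let $(z_0,t_0)\in\Omega^\circ$ with $t_0>0$. As $h$ is $1$-Lipschitz, the cone $\Delta=\Delta(z_0,t_0)$ lies in $\Omega^\circ$. If $T=(t_0-z_0)_+$ is positive, then $\Delta_T\subseteq\Delta$, and $\tilde u=u$ on $\Delta_T$ by Step~1. If $T=0$, then $Y=\{0\}$. In both cases $u$ and $\tilde u$ solve the Neumann problem on $\Delta$ with the same $q$, and so they coincide on $\Delta$. At the remaining points of $\Omega$ they agree by continuity or by (iii).
\end{proof}

\section{Wellposedness}\label{sec:wp}

It remains to prove continuous dependence, which we state in the sense of \cite[Section~6]{ORS}. In the statement we return to the variables $(x,t)$.

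\begin{proposition}\label{prop:wp}
Let $u^{(k)}$ and $u$ be the solutions of \eqref{eq:IP} with data $(u_0^{(k)},u_1^{(k)})$ and $(u_0,u_1)$ satisfying \eqref{A0}. Suppose that $u_0^{(k)}\to u_0$, $\partial_xu_0^{(k)}\to\partial_xu_0$ and $u_1^{(k)}\to u_1$ uniformly on compact subsets of $[0,\infty)$. Then $u^{(k)}\to u$, $u^{(k)}_t\to u_t$ and $u^{(k)}_x\to u_x$ uniformly on compact subsets of $[0,\infty)^2$.
\end{proposition}

\begin{proof}
Each compact set lies in some $\Delta_T$, and there the solution is given by \eqref{eq:solution}. The operators $L_\pm$ and $\Lambda$ do not depend on the data. By \eqref{eq:Phi} and the definition of $g_\pm$, the function $\Phi(q)\in C^1(\Delta_T)$ is a bounded linear function of $(u_0,u_1,q)\in C^1\times C\times Y$, where the data are restricted to the base of $\Delta_T$. Thus $\alpha^{(k)}\to\alpha$ uniformly, and \eqref{eq:H} gives $H^{(k)}\to H$ uniformly. Lemma~\ref{lem:boundary} yields $\beta^{(k)}\to\beta$ in $C^1([0,T])$. Now \eqref{eq:solution} shows that $u^{(k)}\to u$ in $C^1(\Delta_T)$.
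\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
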